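\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\vect}[1]{{\mathbf #1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact magnetocapacitance of non-magnetic composites in two and
three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hall effect gives a conductor-insulator composite a dielectric
resonance that is tuned by magnetic field. We determine this response
for planar media of every geometry and volume fraction. It is a
superposition of damped oscillators that all have the same natural
frequency. The dissipation at that frequency is exactly independent of
field, and we give its optimal bounds for isotropic media. We then
prove that the effect survives in three dimensions but loses its
universality. At strong field the line is replaced by a band, whose
upper edge and total strength obey optimal bounds and whose shape can
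be arbitrary. Isotropy forces the mean frequency below the planar
value.
\end{abstract}

\maketitle

A capacitance that changes in a magnetic field is one of the usual
signatures by which a multiferroic is identified~\cite{eerenstein}.
The signature is not conclusive, because inhomogeneities can imitate
it. Catalan showed that they do so when one component has a
magnetoresistance~\cite{catalan}. Parish and Littlewood then found
that the ordinary Hall effect is enough~\cite{PL}: a two-dimensional
(2D) mixture of conductor and insulator has a \emph{dielectric
resonance} at $\beta\omega\tau\simeq1$, where $\beta$ is the product
of mobility and field and $\tau$ is the dielectric relaxation time.
They proposed this as the origin of a resonance seen in nanoporous
silicon~\cite{vasic}.

To recognize this mechanism in a real sample, one must know which of
its features depend on the microstructure. The exact solution of
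Ref.~\cite{PL} applies only to a self-dual medium, where the two
components are interchangeable and each fills half the plane. Other
proportions have been treated in the effective medium
approximation~\cite{PL,parish}. Parish also simulated finite layered
samples, and left the extension to higher dimensions as an open
question~\cite{parish}.

This letter removes the restrictions on geometry, proportions and
dimension. In 2D we characterize all possible responses and show that
the resonant frequency is universal. In three dimensions (3D) we find
the highest possible frequency at any field, the exact form of the
strong-field response, and the least possible oscillator strength.

Our planar results build on two established ideas: the spectral
representation of a composite at zero
field~\cite{bergman,golden,book}, and the mapping of a two-component
Hall medium onto a zero-field one~\cite{dykhne,balagurov,milton88},
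which Ref.~\cite{parish} used to solve the effective medium equations.
That mapping does not extend to general 3D media. Work there has
addressed dc bounds~\cite{briane}, the Faraday
effect~\cite{hui,barthelemy} and resonances near the plasma
frequency~\cite{strelniker}. We know of no earlier exact theory of the
present resonance for a general 3D geometry.

We use the classical, quasistatic model of Ref.~\cite{PL}. An
insulator of dielectric constant $\varepsilon_1$ fills a fraction
$0<p<1$ of the volume. The remaining fraction $c=1-p$ is a conductor
with dc conductivity $\sigma$, mobility $\mu$ and dielectric constant
$\varepsilon_2=\eta\varepsilon_1$. The field is $H\hat z$, and we
define $\beta=\mu H\geq0$, $\tau=\varepsilon_1/\sigma$ and
\begin{equation}
s=i\omega\tau,\quad \gamma=\sqrt{1+\beta^2},\quad
\omega_0=\frac{1}{\gamma\tau},\quad w=\frac{\omega}{\omega_0}.
\end{equation}
Let $\chi(\vect r)$ be 1 in the conductor and 0 elsewhere. Measuring
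conductivities in units of $\sigma$ and dielectric constants in units
of $\varepsilon_1$, we have
\begin{equation}\label{eq:sigma}
\hat\sigma(\vect r)=s\,\varepsilon(\vect r)+\chi(\vect r)
\left[\frac{\mathbf 1_\perp+\beta J}{\gamma^2}+\hat z\hat z\right].
\end{equation}
Here $\varepsilon(\vect r)=1-\chi+\eta\chi$, $\mathbf 1_\perp$
projects on the $xy$ plane, and $J\vect E=(E_y,-E_x,0)$. We call the
components \emph{ideal} when $\eta=0$, the case solved in
Ref.~\cite{PL}. The measurement fixes the volume averages $\av{E_x}=1$
and $\av{j_y}=\av{j_z}=0$, and returns the admittance
\begin{equation}
Y=\av{j_x}=1/\rho_{e,xx}=s\,\varepsilon_{xx}.
\end{equation}

We take the medium to be periodic, with an arbitrary unit cell. We
only use the orthogonal splitting of square-integrable fields into
uniform, longitudinal and transverse parts, so ergodic random media
and media layered on widely separated scales are covered too. Two
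facts will be needed repeatedly. If $\vect E$ is curl-free and
$\vect j$ is divergence-free, then
$\av{\vect E\cdot\vect j}=\av{\vect E}\cdot\av{\vect j}$. Also,
$J\vect E$ is divergence-free whenever $\vect E$ is curl-free, and in
2D the converse holds.

It helps to begin with layers normal to $\hat x$, of which a fraction
$u$ is conducting. We allow general in-plane resistivities
$\hat\rho_k=r_k-h_kJ$, with $k=1$ for the insulator and $k=2$ for the
conductor, and put $h=h_2-h_1$. Both $j_x$ and $E_y$ are uniform.
Imposing $\av{j_y}=0$ and averaging $E_x$ gives
\begin{equation}\label{eq:layer}
Y_u=\frac{R(1-u)}{D(u)},
\end{equation}
where
\begin{align*}
R(u)&=(1-u)r_1+ur_2,\\
D(u)&=R(u)R(1-u)+h^2u(1-u).
\end{align*}
Ideal components have $r_1=1/s$, $r_2=1$, $h_1=0$ and $h_2=\beta$, so
that
\begin{equation}\label{eq:ideal}
Y_u=\frac{u+s(1-u)}{q+i\Delta u(1-u)},\qquad
\Delta=\gamma\left(w-\frac1w\right),
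\end{equation}
with $q=u^2+(1-u)^2\geq1/2$. This is a damped oscillator. Its quality
factor $\gamma u(1-u)/q$ depends on the thickness of the layers, but
its natural frequency is always $\omega_0$.

We now show that \emph{every} 2D composite is equivalent to a set of
such layered media in parallel:
\begin{equation}\label{eq:main}
Y=\int_0^1 Y_u\,d\nu(u),\qquad \int_0^1 u\,d\nu=c.
\end{equation}
The probability measure $\nu$ is fixed by the geometry alone. It does
not depend on field, frequency or material constants, and no isotropy
is assumed.

To derive this, let $P$ be the orthogonal projector on
divergence-free fields with $\av{j_y}=0$. Its complement consists of
the curl-free fields with $\av{E_x}=0$. The rotation $J$ exchanges the
two spaces, so $JP=(1-P)J$ and $PJP=0$. On the range of $P$, define
the real operators $X=P\chi P$ and $K=P\chi JP$. The first is
symmetric with spectrum in $[0,1]$, and the second is antisymmetric.
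Moving $J$ to the right gives
\begin{align}
K^2&=-P\chi(1-P)\chi P=-X(1-X),\nonumber\\
KX&=P\chi(1-P)\chi JP=(1-X)K,\label{eq:algebra}
\end{align}
an algebra familiar from the theory of two projections~\cite{halmos}.
Ohm's law with our boundary conditions reads $L\vect j=\hat x$, where
$L=P\hat\rho P=R(X)-hK$. By Eq.~\eqref{eq:algebra}, the product of $L$
and $R(1-X)+hK$, in either order, is $D(X)$. Hence
\begin{equation}\label{eq:current}
\vect j=[R(1-X)+hK]\,D(X)^{-1}\hat x
\end{equation}
whenever $D$ has no zero on $[0,1]$, which for ideal components
includes all real $\omega\neq0$. Since $D(u)=D(1-u)$, the operator
$D(X)$ commutes with $K$. Thus $KD(X)^{-1}$ is antisymmetric and drops
out of $Y=\av{\hat x\cdot\vect j}$. What remains is
Eq.~\eqref{eq:main}, with $\nu$ the spectral measure of $X$ in the
state $\hat x$. Its mean is $\av{\hat x\cdot X\hat x}=\av\chi=c$.

There is no further restriction on $\nu$. Strips that run along
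$\hat x$, each finely layered with its own $u$, share the same
$\av{E_x}$ and exchange no current, so their admittances add. Their
widths realize any discrete $\nu$, and other measures follow as
limits.

The consequences are simplest for ideal components, which we assume
until we turn to 3D. The poles of Eq.~\eqref{eq:ideal} solve
$\gamma^2s^2+sq/[u(1-u)]+1=0$, and the product of the roots is
$\gamma^{-2}$. Therefore \emph{every singularity of the response off
the real $s$ axis lies on the circle $|\omega|=\omega_0$}. Disorder
changes only the damping and the weights of the modes.

Moreover, $Y=F_1(\Delta)+sF_2(\Delta)$, where
\begin{equation}
(F_1,F_2)=\int\frac{(u,\,1-u)\,d\nu}{q+i\Delta u(1-u)}.
\end{equation}
Put $\Omega=\omega\tau>0$ and let $\Omega'\geq\Omega$ be the positive
root of $\Omega'-1/\Omega'=\Delta$. The zero-field admittance $Y_0$
obeys $Y_0(\Omega')=F_1+i\Omega'F_2$ and
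$Y_0^*(1/\Omega')=F_1-iF_2/\Omega'$. Eliminating $F_1$ and $F_2$,
\begin{equation}\label{eq:map}
Y=\frac{(1+\Omega\Omega')\,Y_0(\Omega')
+\Omega'(\Omega'-\Omega)\,Y_0^*(1/\Omega')}{1+\Omega'^2}.
\end{equation}
This form of the mapping of Refs.~\cite{dykhne,milton88} needs only
zero-field data at two real frequencies, taken along one axis, even
for an anisotropic sample. For a self-dual medium $Y_0=\sqrt{i\Omega}$,
and it gives $Y=(1+s)/\sqrt{2+i\Delta}$, which is the exact result of
Ref.~\cite{PL}.

At $\omega=\omega_0$ we have $\Delta=0$ for every $\beta$. Both
$\Re[\varepsilon_{xx}]=F_2(0)$ and the conductance
\begin{equation}
G\equiv\Re[Y(\omega_0)]=\int\frac{u\,d\nu}{q}
\end{equation}
are then exactly independent of field, and the loss is
$|\Im[\varepsilon_{xx}]|=\gamma G$. The effective medium approximation
had indicated a constant dissipation to leading order at large
$\beta$~\cite{parish}. At other frequencies,
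\begin{equation}
\Re[Y_u]=\frac{u\,[u^2+(1-u)^2w^2]}{q^2+\Delta^2u^2(1-u)^2}.
\end{equation}
For fixed $w\neq1$, dominated convergence shows that $\Re[Y]$ tends to
the dc conductivity $\sigma_{\rm dc}=\nu(\{1\})$ as $\beta\to\infty$.
A peak of height $G-\sigma_{\rm dc}$ is left at $\omega_0$. It is
absent only if $\nu$ is concentrated on $\{0,1\}$, i.e.\ if
$\av{|(1-P)\chi\hat x|^2}=0$. This means that $\chi$ is independent of
$x$, so layers parallel to the current are the only exception.

For isotropic media the possible values of $G$ can be bounded
optimally:
\begin{equation}\label{eq:peak}
\frac{1-p^2}{1+p^2}\leq G\leq\frac{2(1-p)}{1+(1-p)^2}.
\end{equation}
Since $G$ is independent of field, it suffices to take $\beta=0$ and
$s=i$, where these are instances of the Bergman-Milton
bounds~\cite{bm}. For completeness we give the argument. At zero field
$\varepsilon_{xx}=\int d\nu/(1-u+su)$, and Keller's
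theorem~\cite{keller} states that
$\varepsilon_{xx}(s)\varepsilon_{xx}(1/s)=1$. Thus
$U=(\varepsilon_{xx}-1)/(\varepsilon_{xx}+1)$ is an odd function of
$\Lambda=(1-s)/(1+s)$. It preserves the upper half-plane, is real and
analytic on $(-1,1)$ with $|U|<1$, and has slope $c$ at the origin.
Its Herglotz representation is therefore
\[
U=c\int_0^1\frac{\Lambda\,dm(k)}{1-k\Lambda^2},
\]
where $m$ is a probability measure, of mean $\bar k$ say. Letting
$\Lambda\to1$, Jensen's inequality gives $c/(1-\bar k)\leq1$, so
$\bar k\leq p$. At $s=i$ we have $U=-iT$ and $G=2T/(1+T^2)$, where
$T=c\int dm/(1+k)$. A second use of Jensen's inequality gives
$c/(1+p)\leq T\leq c$, which is Eq.~\eqref{eq:peak}.

The lower and upper limits, $m=\delta_p$ and $m=\delta_0$, are reached
by assemblages of coated disks with insulating and conducting cores,
respectively~\cite{HS,book}. Combining the lower limit with the
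Hashin-Shtrikman bound $\sigma_{\rm dc}\leq c/(1+p)$, we find
$G-\sigma_{\rm dc}\geq2pc/[(1+p)(1+p^2)]$. The peak that
Ref.~\cite{PL} found approximately at $p\neq1/2$ is thus present in
every isotropic medium, with a guaranteed height.

The real part also takes a universal form. Suppose the static
dielectric constant $\varepsilon_s=\int d\nu/(1-u)$ is finite, as it
is for separated grains. Because
$|Y_u/s|\leq2+[(1-u)|1-w^2|]^{-1}$, we may let $\beta\to\infty$ under
the integral for $w\neq1$:
\begin{equation}\label{eq:lorentz}
\varepsilon_{xx}\to\varepsilon_\infty
+\frac{\varepsilon_s-\varepsilon_\infty}{1-w^2},\qquad
\varepsilon_\infty=\nu(\{0\}).
\end{equation}
In an isotropic medium Keller's theorem gives
$\varepsilon_\infty=1/\varepsilon_s$, so the limiting capacitance is
negative precisely for $\omega_0<\omega<\varepsilon_s\omega_0$.

The Hall field follows from Eq.~\eqref{eq:current} as well. We have
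$\av{E_y}=\av{\hat x\cdot[(r_2-r_1)K+\beta X]\vect j}$, and
Eq.~\eqref{eq:algebra} reduces the part odd in $\beta$ to $\beta F_1$.
The inverse Hall resistivity is therefore $(1+sF_2/F_1)/\beta$. Its
real part is exactly $1/\beta$ at $\omega_0$, where $F_1$ and $F_2$
are real. This explains the common crossing point of the effective
medium curves in Ref.~\cite{PL}.

We now turn to 3D, where $J$ no longer exchanges currents and fields
and Eq.~\eqref{eq:algebra} fails. From here on we take $\eta>0$, as in
any real semiconductor, and reach ideal components by letting
$\eta\to0$ at the end. Let $\mathcal E$ be the space of curl-free
fields $\vect e$ with $\av{e_x}=0$, and use the inner product
$(\vect a,\vect b)=\av{\varepsilon(\vect r)\,\vect a^*\cdot\vect b}$,
with norm $\|\cdot\|$. The field is $\vect E=\hat x+\vect e$, where
$\vect e\in\mathcal E$ and
\begin{equation}\label{eq:weak}
\av{\vect a^*\cdot\hat\sigma\vect E}=0\quad
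\text{for all }\vect a\in\mathcal E.
\end{equation}

One planar identity does survive. For $\vect e\in\mathcal E$,
$\av{\vect e^*\cdot J\vect e}=\av{\vect e^*}\cdot J\av{\vect e}=0$.
The Hall term $\Theta=|\av{\chi\,\vect e^*\cdot J\vect e}|$ can
therefore be evaluated in either component. It is at most
$\av{\chi|\vect e|^2}$ and also at most $\av{(1-\chi)|\vect e|^2}$,
whence
\begin{equation}\label{eq:hall}
\Theta\leq\|\vect e\|^2/(1+\eta).
\end{equation}
Solving Eq.~\eqref{eq:weak} means inverting $s+M$ on $\mathcal E$,
where $(\vect a,M\vect e)$ is the average of
$\vect a^*\cdot(\hat\sigma-s\varepsilon)\vect e$. The quantity
$(\vect e,M\vect e)$ has real part at least $\Theta/\gamma^2$ and
imaginary part $\pm\beta\Theta/\gamma^2$. The spectrum of a bounded
operator lies in the closure of its numerical range, so every
singularity of $Y$ satisfies
\begin{equation}\label{eq:ceiling}
|\Im s|\leq\frac{\beta}{(1+\eta)\gamma^2},\qquad
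|\Im s|\leq\beta\,|\Re s|.
\end{equation}
This holds at any field and for any geometry. In physical units, no
mode oscillates faster than
$\sigma_{xy}/(\varepsilon_1+\varepsilon_2)$, the frequency of the slow
surface magnetoplasmon of a flat interface at strong
field~\cite{brion}. Both limits are reached by equal layers normal to
$\hat x$, for which Eq.~\eqref{eq:layer} has poles at
$s=-(1\pm i\beta)/[(1+\eta)\gamma^2]$.

The central 3D result is that, for any geometry,
\begin{equation}\label{eq:band}
\lim_{\beta\to\infty}\varepsilon_{xx}=\varepsilon_\infty
+\int_0^{1/(1+\eta)}\frac{dS(\lambda)}{\lambda^2-w^2},
\end{equation}
where $dS$ is a finite positive measure and the limit is taken at
fixed $w$ with $\Im w<0$. The response becomes that of a band of
undamped oscillators. Since $\gamma Y$ is a positive-real function, it
follows that on the real axis the absorption $\gamma\Re[Y]\,dw$ tends
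weakly to $(\pi/2)\,dS$ for $w>0$.

To prove this, set $y=iw$, so that $\Re y>0$, and write
\[
\gamma\hat\sigma=y\varepsilon+\chi\left[(\beta/\gamma)J
+\gamma^{-1}\mathbf 1_\perp+\gamma\hat z\hat z\right].
\]
Choosing $\vect a=\vect e$ in Eq.~\eqref{eq:weak} and taking the real
part gives
\[
\Re y\,\|\vect e\|^2+\gamma\av{\chi|e_z|^2}
\leq|\av{\vect e^*\cdot\gamma\hat\sigma\hat x}|\leq C\|\vect e\|.
\]
The constant $C$ is independent of $\gamma$ because $\hat x$ has no
$z$ component. Thus $\vect e$ stays bounded and $\chi e_z\to0$. Every
weak limit point of $\vect e$ lies in the closed subspace
\[
\mathcal V=\{\vect e\in\mathcal E:\chi e_z=0\},
\]
in which the conductor is an equipotential along each magnetic field
line. For $\vect a\in\mathcal V$ the large term in $\gamma\hat\sigma$
drops out of Eq.~\eqref{eq:weak}, and we can pass to the limit:
\begin{equation}\label{eq:limit}
B(\vect a,\vect E)\equiv y(\vect a,\vect E)
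+\av{\chi\,\vect a^*\cdot J\vect E}=0.
\end{equation}
For the same reason $\gamma Y\to B(\hat x,\vect E)$.

Let $\vect E_\infty$ be the real field of least norm in
$\hat x+\mathcal V$. It is orthogonal to $\mathcal V$, and we put
$\varepsilon_\infty=\|\vect E_\infty\|^2$. Define an operator $A$ on
$\mathcal V$ and a vector $\vect v\in\mathcal V$ by
\[
(\vect a,A\vect b)=\av{\chi\,\vect a^*\cdot J\vect b},\qquad
(\vect a,\vect v)=\av{\chi\,\vect a^*\cdot J\vect E_\infty}.
\]
Both are real, $A$ is antisymmetric, and $\|A\|\leq1/(1+\eta)$ by
Eq.~\eqref{eq:hall}. Equation~\eqref{eq:limit} has the unique solution
$\vect E=\vect E_\infty-(y+A)^{-1}\vect v$, so all limit points agree.
As $\vect E_\infty-\hat x\in\mathcal V$,
\begin{align*}
B(\hat x,\vect E)=B(\vect E_\infty,\vect E)
&=y\varepsilon_\infty+(\vect v,(y+A)^{-1}\vect v)\\
&=y\varepsilon_\infty+y(\vect v,(y^2-A^2)^{-1}\vect v),
\end{align*}
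where the term odd in $A$ vanishes by antisymmetry. Dividing by $y$
gives Eq.~\eqref{eq:band}, with $dS$ the spectral measure of
$(-A^2)^{1/2}$ in the state $\vect v$.

The proof is unchanged if the mobility varies in space at fixed
carrier density, provided it stays between two positive multiples of
$\mu$. The in-plane conduction term in $\gamma\hat\sigma$ still tends
uniformly to $\chi J$. Disorder in the mobility therefore has no
effect on the limit.

The band can never be empty. Let $t=\av{\chi E_{\infty,x}}$ and
$\bar\varepsilon=p+\eta c$. The uniform field $\hat y$ belongs to
$\mathcal V$, with $\|\hat y\|^2=\bar\varepsilon$ and
$(\hat y,\vect v)=-t$. The Schwarz inequality then gives the first
step in
\begin{equation}\label{eq:sum}
\int dS\geq\frac{t^2}{\bar\varepsilon}
\geq\frac{c^2}{\bar\varepsilon\,[\max(1,c+\eta p)]^2}.
\end{equation}
For the second step, note that
$\varepsilon_\infty=(\hat x,\vect E_\infty)=1-(1-\eta)t$. Minimality
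gives $\varepsilon_\infty\leq\bar\varepsilon$, so $t\geq c$ when
$\eta<1$. The condition $\av{E_{\infty,x}}=1$ gives
$\varepsilon_\infty\geq(p+c/\eta)^{-1}$, so $t\geq c/(c+\eta p)$ when
$\eta>1$. At $\eta=1$, $\vect E_\infty=\hat x$ and $t=c$. For ideal
components the total strength is thus at least $(1-p)^2/p$.

If the conductor percolates, this strength may sit at $\lambda=0$ as a
Drude-like term. That cannot happen when the static dielectric
constant is finite. In that case $\varepsilon_s=\|\vect E_s\|^2$,
where $\vect E_s$ is the field of least norm in $\hat x+\mathcal E$
that vanishes in the conductor. The difference
$\vect g=\vect E_s-\vect E_\infty$ lies in $\mathcal V$, and
$\vect v=-A\vect g$. Writing $d\Phi$ for the spectral measure in the
state $\vect g$, we obtain
\begin{equation}\label{eq:phi}
dS=\lambda^2d\Phi,\qquad
\int d\Phi=\varepsilon_s-\varepsilon_\infty.
\end{equation}
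Hence every such composite has resonant absorption at a nonzero
frequency, with
$\lambda^2\geq t^2/[\bar\varepsilon(\varepsilon_s-\varepsilon_\infty)]$.

A simple family of media shows that these inequalities are optimal.
Stack, along $\hat z$, sheets of pure insulator and sheets of the
finely layered medium of Eq.~\eqref{eq:layer}, the latter filling a
fraction $c/u$, with $c\leq u\leq1$. The fields are piecewise constant
and have no $z$ component. The relevant part of $\mathcal V$ is
spanned by $\hat y$ and the field $\vect b$ equal to $(u-\chi)\hat x$
in the layered sheets and zero elsewhere. Direct averaging gives
\begin{align*}
\|\vect b\|^2&=c(1-u)[u+\eta(1-u)],\\
(\vect b,\hat x)&=c(1-u)(1-\eta),\quad
(\vect b,A\hat y)=-c(1-u).
\end{align*}
Since $\vect E_\infty$ points along $\hat x$, the vector $\vect v$ is
proportional to $\hat y$, and there is a single line:
\begin{equation}\label{eq:stack}
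\int dS=\frac{t^2}{\bar\varepsilon},\quad
\lambda^2=\frac{(1-u)t}{\bar\varepsilon},\quad
t=\frac{c}{u+\eta(1-u)}.
\end{equation}
The last bound in Eq.~\eqref{eq:sum} is attained at $u=1$ for
$\eta\leq1$, and at $u=c$ for $\eta\geq1$.

The same family displays the difference between two and three
dimensions. By Eq.~\eqref{eq:main}, a planar medium is built only from
members with no insulating sheets. These have
$\lambda^{-2}=(1+\eta)^2+\eta(1-2u)^2/[u(1-u)]$, and all tend to
$\lambda=1$ as $\eta\to0$. With the sheets present, the same limit
gives $\lambda^2=c(1-u)/(pu)$, which covers the whole interval $[0,1]$
at fixed $p$. Placing stacks with different $u$ side by side along
$\hat y$ adds their responses. For ideal components in 3D, therefore,
\emph{any line shape on $0\leq w\leq1$ can be approached at any volume
fraction}.

One might hope that isotropy restores the planar line, but it does the
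opposite. For a statistically isotropic or cubic medium with finite
$\varepsilon_s$, the harmonic mean of $\lambda^2$ obeys
\begin{equation}\label{eq:iso}
\frac{\int d\Phi}{\int\lambda^{-2}d\Phi}\leq
\frac{(\varepsilon_s+2)(\varepsilon_s-3+2p)}{2(\varepsilon_s^2-1)}
<\frac34,
\end{equation}
where the left side is zero if $d\Phi$ has an atom at $\lambda=0$. The
corresponding value for the planar response~\eqref{eq:lorentz} is 1.

To derive this we use the trial fields behind the phase-interchange
inequality of Ref.~\cite{ACLM}. Let $N_{ik}$ be the $i$th component of
the static field whose mean is the $k$th unit vector, and set
\[
d^{(k)}_i=\tfrac12(\delta_{ik}\,{\rm tr}N-N_{ki}).
\]
Because $N$ is a gradient, $\vect d^{(k)}$ is divergence-free. It
vanishes in the conductor, and its mean is the $k$th unit vector.
Pairing these fields with the static ones gives
$\av{({\rm tr}N)^2-{\rm tr}(N^2)}=6$. Also
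$\av{{\rm tr}(N^2)}\leq\av{{\rm tr}(N^TN)}=3\varepsilon_s$. By
symmetry the three fields have equal mean square, so
\[
\av{|\vect d^{(k)}|^2}
=\tfrac1{12}\av{({\rm tr}N)^2+{\rm tr}(N^TN)}
\leq\tfrac12(1+\varepsilon_s).
\]
Applying the Schwarz inequality to
$\av{\vect d^{(x)}\cdot\vect E_\infty}=1$ now gives
$\varepsilon_\infty\geq2/(1+\varepsilon_s)$, and so
$\int d\Phi\leq(\varepsilon_s-1)(\varepsilon_s+2)/(\varepsilon_s+1)$.

Next take $\vect f=\vect E_s-\hat x\in\mathcal V$. For any
$\vect a\in\mathcal V$,
\[
(\vect a,A\vect f)=\av{\chi a_y^*}
=\av{(1-\chi)\,\vect a^*\cdot(\vect d^{(y)}-\hat y)},
\]
and hence
\[
\|A\vect f\|^2\leq\av{|\vect d^{(y)}|^2}-2+p
\leq\tfrac12(\varepsilon_s-3+2p).
\]
Finally, $(\vect g,\vect f)=(\vect E_s,\vect f)=\varepsilon_s-1$, so
\[
(\varepsilon_s-1)^2\leq\|A\vect f\|^2\int\lambda^{-2}d\Phi.
\]
Together these estimates give the first inequality in
Eq.~\eqref{eq:iso}. The second follows from $p<1$ and
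$\varepsilon_s\geq1/p>1$.

The first inequality is attained, as $\eta\to0$, by an assemblage of
conducting spheres coated with insulator~\cite{HS}. The field in each
core is uniform, so the two circular polarizations separately obey the
Maxwell Garnett formula (compare Ref.~\cite{hui}),
\[
\varepsilon_\pm=\frac{(3-2p)\kappa_\pm+2p}{p\kappa_\pm+3-p},
\]
with core dielectric constants $\kappa_\pm\to\eta\pm1/w$ at strong
field. Using $2/\varepsilon_{xx}=1/\varepsilon_++1/\varepsilon_-$ and
letting $\eta\to0$,
\begin{equation}
\varepsilon_{xx}=\frac{(3-2p)^2-4p^2w^2}{p\,[3-2p-(6-2p)w^2]}.
\end{equation}
Here $\varepsilon_s=(3-2p)/p$, and all the strength is in one line at
$\lambda^2=(3-2p)/(6-2p)$, which equals the bound. An isotropic 3D
medium can thus have a sharp resonance, in this case between
$\beta\omega\tau=1/2$ and $1/\sqrt2$.

These results suggest several experimental tests. For a planar or
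columnar sample with nearly ideal components, Eq.~\eqref{eq:map}
predicts the entire magnetocapacitance from the zero-field spectrum,
once $\tau$ and $\mu$ are known. For a bulk sample, a resonance above
the limit~\eqref{eq:ceiling} cannot come from this mechanism, whatever
the microstructure. The fits to nanoporous silicon in
Refs.~\cite{PL,parish} assumed the planar condition
$\beta\omega\tau=1$ and an activated resistivity.
Equation~\eqref{eq:band} shows that the strong-field response of a 3D
sample is still a function of $\beta\omega\tau$ alone. In that regime
the geometry changes the fitted prefactor but not the activation
energy.

Two qualifications apply. In 3D we have determined the line shape only
as $\beta\to\infty$, and have not estimated the rate of approach.
Also, we have assumed that the Hall voltage is free to develop. If the
electrodes short it, $\mathcal E$ is replaced by a subspace that
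excludes $\hat y$. The proofs of Eqs.~\eqref{eq:ceiling}
and~\eqref{eq:band} still apply, but those of the planar universality
and of Eq.~\eqref{eq:sum} do not.

In summary, the Hall resonance of an ideal planar composite has a
natural frequency that is independent of geometry and a dissipation
that is independent of field. In three dimensions its upper edge and
its minimum strength remain universal, while its position and shape
carry information about the microstructure.

\end{document}
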